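\documentclass[onecolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Exact Critical Temperature of the Gaussian Model on\\ Small-world Networks with Long-range Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The critical temperature of the Gaussian model on a large small-world network with couplings $J\propto r^{-\alpha}$ is determined rigorously, without averaging over networks. On adding-type networks, for every dimension, every $\alpha>0$ and every shortcut probability, it is asymptotically the larger of the known mean-field value and a value set by rare clusters of short shortcuts. On the rewired ring it tends to the lattice value if $\alpha\ge\log_2(1+\sqrt3)$ and remains random otherwise.
\end{abstract}

\maketitle

\section{INTRODUCTION}

Spin models on the small-world networks (SWNs) of Watts, Strogatz and Newman \cite{WS} have been studied for more than two decades \cite{spin}, usually with shortcuts whose strength does not depend on their length. Jeong \emph{et al.} \cite{Jeong} simulated the Ising model with couplings $J\propto r^{-\alpha}$. For the Gaussian model \cite{BK}, Zhu and Zhu \cite{Zhu} computed a critical point at $\alpha=0$, and Wang \cite{Wang} extended the calculation to $\alpha>0$ on a ring. Both calculations average over networks before locating the singularity, and Wang presents the outcome as qualitative. The critical temperature of the network that is actually drawn was left open.

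That temperature is proportional to the largest eigenvalue of a random matrix. For Erd\H os--R\'enyi graphs, Krivelevich and Sudakov \cite{KS} showed that this eigenvalue results from a competition between the mean degree and the largest hub. Later work refined this picture and included independent random weights \cite{edge}. Chakraborty and Luh \cite{CL} treated a diluted ring with equal couplings up to a sharp cutoff. States bound to shortcuts of equal strength were studied in Ref.~\cite{bound}. For general weights, two-sided norm estimates concern only the order of magnitude \cite{LS}. To our knowledge, none of these works gives the critical temperature for power-law couplings.

The present study determines it. We find a competition of the Krivelevich--Sudakov kind, in which compact clusters take the place of hubs. With $N$ spins and shortcut probability $p$, such a cluster has about $\ln N/\ln(e/p)$ shortcuts. Sec.~II defines the model and prepares three estimates. Sec.~III treats first the adding-type SWN, giving the main formula (Result 1) and the corrections to it in two regimes (Results 2 and 3), and then the rewiring-type SWN (Result 4). Sec.~IV discusses the outcome.

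\section{GAUSSIAN MODEL BUILT ON A SINGLE SMALL-WORLD NETWORK}

The spins occupy the torus $\mathbb T=(\mathbb Z/L\mathbb Z)^d$, with $N=L^d$. Let $|x-y|$ be the Euclidean distance between nearest images and put $w(r)=|r|^{-\alpha}$, with $d\ge1$ and $\alpha>0$ fixed. The nearest-neighbor lattice, with adjacency matrix $A_0$, is modified in one of two ways.

(1) \emph{Adding.} Each pair with $|x-y|>1$ is joined by a shortcut, independently, with probability $p=p(N)\in(0,1]$.

(2) \emph{Rewiring.} Each bond $\{x,x+e_i\}$ is replaced, independently with probability $p$, by a shortcut $\{x,y\}$, where $y$ is uniform among the sites with $|x-y|>1$.

Every bond $\{x,y\}$ contributes $w(x-y)$ to the entries $A_{xy}=A_{yx}$ of the coupling matrix. Real spins $\sigma_x$ have the weight $e^H$, where
\begin{equation}
H=\frac K2\langle\sigma,A\sigma\rangle-\frac b2\|\sigma\|^2,\qquad K=\frac{J}{k_BT}.
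\end{equation}
The partition function is $(2\pi)^{N/2}\det(b-KA)^{-1/2}$ while $b-KA$ is positive definite, and is infinite otherwise. Hence the critical point is
\begin{equation}
K_C=b/\lambda,\qquad \lambda=\lambda_{\max}(A).
\end{equation}
On the adding-type SWN, replacing $A$ by its mean replaces $\lambda$ by
\begin{equation}\label{mf}
\bar\lambda=2d+m,\qquad m=p\sum_{r\in\mathbb T,\ |r|>1}w(r).
\end{equation}
For $d=1$ this is Eq.~(14) of Ref.~\cite{Wang}. The term $m$ has order $pN^{1-\alpha/d}$ for $\alpha<d$ and order $p$ for $\alpha>d$. For $\alpha=d$ it is asymptotic to $v_d\,p\ln N$, where $v_d$ is the volume of the unit ball.

Below, $N\to\infty$, and ``w.h.p.'' means with probability tending to one. Limits and $o(\cdot)$ terms of random quantities are understood in probability. The sign $\simeq$ means that the ratio tends to one, and $\Rightarrow$ denotes convergence in law. Positive constants $C,c_1$ do not depend on $N$ and may change from line to line.

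For a symmetric matrix with nonnegative entries, the top of the spectrum equals the norm. It increases with the entries, can be computed with test vectors $f\ge0$, and is at most the largest row sum. We use these facts freely.

\medskip
\emph{(a) Localization to cubes.} Let $B$ be such a matrix, on $\mathbb T$ or $\mathbb Z^d$, with $B_{xy}=0$ for $|x-y|>R$. Let $Q$ run over all cubes of side $\ell$ (with $\ell<L/2$ on $\mathbb T$), and let $B_Q$ be the restriction of $B$ to $Q$. A site lies in $\ell^d$ cubes, and a coupled pair lies in at least $\ell^d(1-dR/\ell)$ of them. So for $f\ge0$,
\begin{equation}\label{box}
\Big(1-\frac{dR}{\ell}\Big)\langle f,Bf\rangle\le\ell^{-d}\sum_Q\|B_Q\|\,\|1_Qf\|^2\le\sup_Q\|B_Q\|\,\|f\|^2 .
\end{equation}
This is a simple form of IMS localization \cite{CFKS}.

\medskip
\emph{(b) Long shortcuts.} Unless stated otherwise we take
\begin{equation}
R=(\ln N)^{3/\alpha},\qquad \ell=\lceil R\ln N\rceil,\qquad A=B+F,
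\end{equation}
where $F$ contains the shortcuts longer than $R$. Let $Z$ be a sum of independent variables with values in $[0,2(\ln N)^{-3}]$. Markov's inequality for $\exp[\frac12(\ln N)^2Z]$, together with $e^x\le1+x+x^2$ on $[0,1]$, gives
\begin{equation}\label{chernoff}
\mathbb P\Big[Z>\Big(1+\frac1{\ln N}\Big)\mathbb EZ+\frac4{\ln N}\Big]\le N^{-2}.
\end{equation}
On the adding-type SWN, all row sums of $F$ are therefore at most $m+o(\bar\lambda)$.

\medskip
\emph{(c) Long shortcuts decouple from thin sets.} On the adding-type SWN, let $S$ be a random set of sites, independent of $F$, such that
\begin{equation}\label{thin}
\max_y\sum_{x\in S}\mathbb EF_{xy}=o(\bar\lambda).
\end{equation}
By Eq.~(\ref{chernoff}), applied conditionally on $S$, all column sums of $1_SF$ are $o(\bar\lambda)$. Its row sums are $O(\bar\lambda)$. The squared norm of a nonnegative matrix is at most the product of its largest row and column sums, so $\|1_SF\|=o(\bar\lambda)$. Since $F=1_{S^c}F1_{S^c}+1_SF+1_{S^c}F1_S$, we obtain, uniformly in unit vectors $f$,
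\begin{equation}\label{decouple}
\langle f,Ff\rangle\le m\|1_{S^c}f\|^2+o(\bar\lambda).
\end{equation}

\medskip
\emph{Cluster values.} A cluster $\mathcal C$ is a finite set of shortcuts in $\mathbb Z^d$. Let $\mu(\mathcal C)$ be the norm of the coupling matrix of $\mathbb Z^d$ with these shortcuts added, and define
\begin{equation}
\Lambda_k=\sup_{|\mathcal C|\le k}\mu(\mathcal C),\qquad \Sigma(u)=\sum_{r\in\mathbb Z^d,\ 0<|r|\le u}w(r).
\end{equation}
The numbers $\Lambda_k$ depend only on $d$ and $\alpha$, and $\Lambda_0=2d$.

Estimate the bonds of length at most $u$ by row sums and the others by the Frobenius norm. This gives $\Lambda_k\le\Sigma(u)+\sqrt{2k}\,u^{-\alpha}$ for $u\ge1$. Conversely, call a cube \emph{complete} if all its pairs are joined. A complete cube of side $u$ has fewer than $u^{2d}/2$ shortcuts. Testing with the constant vector shows that its norm is at least
\begin{equation}\label{cube}
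\sum_{0<|r|\le u}w(r)\,(1-d|r|/u).
\end{equation}
Take $u=\lfloor k^{1/(2d)}\rfloor$ in both bounds. Since $\Sigma(u)=v_d\ln u^d+O(1)$ when $\alpha=d$, we get
\begin{equation}\label{Lk}
\Lambda_k=\tfrac12v_d\ln k+O(1)\quad(\alpha=d),\qquad
\Lambda_k\uparrow\Lambda_\infty:=\Sigma(\infty)\quad(\alpha>d).
\end{equation}

Let $\mathcal N_{k+1}(t)$ count, up to translation, the clusters of $k+1$ shortcuts with $\mu(\mathcal C)>t$. This number is finite for $t>\Lambda_k$. Indeed, deleting a shortcut lowers $\mu$ by at most its weight, so every weight in such a cluster exceeds $t-\Lambda_k$ and the lengths are bounded. Equation (\ref{box}) then yields a cube of bounded side with norm above $\Lambda_k$. That cube must contain all $k+1$ shortcuts.

It follows that $\Lambda_{k+1}>\Lambda_k$ whenever $\Lambda_k>2d$. To see this, take the least $j$ with $\Lambda_j=\Lambda_k$. By finiteness, some cluster of $j$ shortcuts attains $\Lambda_j$. This value lies above the essential spectrum $[-2d,2d]$, so it has a strictly positive eigenvector, and one more shortcut raises it.

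\section{CRITICAL TEMPERATURE UNDER POWER-LAW INTERACTIONS}

\emph{The adding-type SWN.} Put $\kappa=\ln N/\ln(e/p)$. Every sequence $p(N)$ has a subsequence in one of two cases:
\begin{itemize}
\item[(i)] for some integer $k\ge0$, $Np^k\to\infty$ and $Np^{k+1}\to c\in[0,\infty)$;
\item[(ii)] $\kappa\to\infty$, that is, $p=N^{-o(1)}$.
\end{itemize}
In both cases $N^{-1}\langle1,A1\rangle$ has mean $\bar\lambda$ and variance at most $2m/N$. Hence $\lambda\ge(1-o(1))\bar\lambda$.

We begin with case (i), where $p=O(N^{-1/(k+1)})$. Let $X_N=\max_Q\|B_Q\|$, so that $\lambda\ge X_N$. Let $S$ be the union of the cubes $Q$ that contain both ends of a shortcut of $B$. Then $\mathbb E|S|\le N\ell^{3d}p=o(N)$.

Condition (\ref{thin}) holds for this set. For $\alpha<d$ its left side is at most $Cp|S|^{1-\alpha/d}=o(m)$, and for $\alpha\ge d$ we have $m\to0$. Every cube containing a site outside $S$ has $\|B_Q\|\le2d$. Equations (\ref{box}) and (\ref{decouple}) therefore give, for unit $f\ge0$,
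\begin{equation}\label{split}
\langle f,Af\rangle\le(1+o(1))\big(X_N\|1_Sf\|^2+\bar\lambda\|1_{S^c}f\|^2\big)+o(\bar\lambda).
\end{equation}
Thus $\lambda\simeq\max(\bar\lambda,X_N)$.

Next we find the law of $X_N$. If a translate of a fixed cluster with $\mu(\mathcal C)>t$ is present, then $X_N>t$ for large $N$, because $R,\ell\to\infty$. For $t<\Lambda_k$ there is such a cluster with at most $k$ shortcuts. It has order $N$ disjoint translates, each present with probability at least $p^k$. So $X_N>t$ w.h.p.

Now let $t>\Lambda_k$. The expected number of cubes with at least $k+2$ shortcuts is at most $N(\ell^{2d}p)^{k+2}\to0$. Hence, w.h.p., $X_N>t$ exactly when a translate of one of the $\mathcal N_{k+1}(t)$ clusters is present. Each translate is present with probability $p^{k+1}$, and the expected number present tends to $c\,\mathcal N_{k+1}(t)$. The expected number of pairs of present translates sharing a shortcut is $O(Np^{k+2})\to0$. The Harris and Janson inequalities \cite{JLR} then give $X_N\Rightarrow X$, where
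\begin{equation}\label{law}
\mathbb P(X\le t)=\begin{cases}0,&t<\Lambda_k,\\ \exp[-c\,\mathcal N_{k+1}(t)],&t>\Lambda_k.\end{cases}
\end{equation}

We turn to case (ii), and put $u=\lfloor\kappa^{1/(2d)}\rfloor$. There are $N^{1-o(1)}$ disjoint cubes of side $u$, each complete with probability at least $p^{\kappa/2}\ge N^{-1/2}$. So w.h.p. one is complete. For $\alpha\ge d$, Eqs.~(\ref{cube}) and (\ref{Lk}) give $\lambda\ge(1-o(1))\Lambda_{\lfloor\kappa\rfloor}$.

This settles $\alpha>d$, since then $\lambda$ and $\bar\lambda$ never exceed $\Lambda_\infty$. Suppose next that $\alpha<d$, or that $\alpha=d$ and $p>(\ln N)^{-2/3}$. Then $\|B\|\le\Sigma(R)=o(m)$ and $\Lambda_{\lfloor\kappa\rfloor}=o(m)$, so estimate (b) gives $\lambda\simeq\bar\lambda$.

There remains $\alpha=d$ with $p\le(\ln N)^{-2/3}$. Write $B=A_0+B_0+\sum_{j\ge1}B_j$. Here $B_0$ holds the shortcuts of length at most $u$, and $B_j$ holds those of $B$ with length in $(2^{j-1}u,2^ju]$. There are $O(\ln\ln N)$ terms.

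A cube of side $2d\,2^ju$ has $n\le C(2^ju)^{2d}$ pairs. It contains more than $n_*=e^2n\sqrt p+6\kappa$ shortcuts with probability at most
\[
(enp/n_*)^{n_*}\le(p/e)^{3\kappa}=N^{-3}.
\]
By Eq.~(\ref{box}) and the Frobenius bound, w.h.p. for all $j\ge1$,
\begin{equation}
\|B_j\|\le2\sqrt{2n_*}\,(2^{j-1}u)^{-d}\le C(p^{1/4}+2^{-jd}).
\end{equation}
These norms sum to $O(1)$.

Let $S$ now be the set of endpoints of the shortcuts in $B_0$. For a fixed site $y$, add up $w(x-y)$ over these shortcuts and over their endpoints $x$ with $|x-y|>R$. This sum is of the type in Eq.~(\ref{chernoff}), and its mean is at most $Cpu^d\ln N=O((\ln N)^{5/6})$. Multiplied by $p$, it bounds the sum in Eq.~(\ref{thin}), which is therefore $o(p\ln N)$ uniformly in $y$. Since $B_0$ acts only on $S$, Eq.~(\ref{decouple}) gives
\begin{equation}
\langle f,Af\rangle\le\Sigma(u)\|1_Sf\|^2+m\|1_{S^c}f\|^2+O(1)+o(\bar\lambda).
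\end{equation}
As $\Sigma(u)=\Lambda_{\lfloor\kappa\rfloor}+O(1)\to\infty$, this matches the lower bounds. We have proved the following.

\medskip
\noindent\textbf{Result 1.} \emph{On the adding-type SWN, for every $d\ge1$ and $\alpha>0$,}
\begin{equation}\label{main}
K_C\simeq\frac{b}{\max(\bar\lambda,X_N)}\ \ \text{in case (i)},\qquad
K_C\simeq\frac{b}{\max(\bar\lambda,\Lambda_{\lfloor\kappa\rfloor})}\ \ \text{in case (ii)}.
\end{equation}
\emph{Here $X_N$ has the limit law (\ref{law}). In particular, $X_N\to\Lambda_k$ when $c=0$.}
\medskip

As an example, take $p=N^{-\gamma}$ with $\gamma>0$ and $1/\gamma$ not an integer. For $\gamma<1-\alpha/d$ the mean-field formula (\ref{mf}) is asymptotically exact. For $\gamma>1-\alpha/d$ it predicts $K_C\to b/(2d)$, whereas
\begin{equation}
K_C\to b/\Lambda_{\lfloor1/\gamma\rfloor}.
\end{equation}
The critical temperature is then a staircase in $\gamma$, and it is random at each jump. For $\alpha=d$ the two terms in Eq.~(\ref{main}) cross at $p\simeq\ln\ln N/(2\ln N)$. For $\alpha>d$ and fixed $p$, the limit $b/\Lambda_\infty$ does not depend on $p$ at all. On the ring it equals $b/[2\zeta(\alpha)]$.

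\medskip
\emph{The ring with few shortcuts.} Let $d=1$ and $W=A-A_0$. For $z>0$, the matrix $G=(2\cosh z-A_0)^{-1}$ has, at distance $r$, the entries
\begin{equation}\label{green}
G(r)=\frac{e^{-zr}+e^{-z(N-r)}}{2\sinh z\,(1-e^{-zN})}.
\end{equation}
Put $\beta(W)=\sup_f\langle f,Wf\rangle/\langle f,G^{-1}f\rangle$. Then $\lambda>2\cosh z$ exactly when $\beta(W)>1$, which is the Birman--Schwinger principle. The function $\beta$ is subadditive. It equals the Perron root of $GW$, so it increases with the entries of $W$.

A single shortcut of length $M$ has $\beta=M^{-\alpha}[G(0)+G(M)]$. On the infinite line its cluster value is therefore
\begin{equation}
\mu_M=2\cosh z,\qquad\text{where}\quad 2\sinh z=M^{-\alpha}(1+e^{-zM}).
\end{equation}
This exceeds $2$ and decreases with $M$. So $\Lambda_k$ is strictly increasing when $d=1$. For $p=c/N$ with $c>0$, Result 1 becomes $K_C\Rightarrow b/\mu_M$, where $M$ is a random integer with $\mathbb P(M>r)=e^{-c(r-1)}$ for $r=1,2,\dots$

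References \cite{Zhu,Wang} emphasize the regime $Np\ll1$. There $K_C\to b/2$, and the quantity of interest is the shift $\lambda-2$. Put $\rho=1/(Np)$ and assume $1\ll\rho\ll N$, so that the number of shortcuts diverges. Let $M_1\le M_2\le\cdots$ be their lengths. Each length below $N/2$ is available to $N$ pairs, so the points $M_i/\rho$ converge to a Poisson process $\Gamma_1<\Gamma_2<\cdots$ of unit rate.

Suppose first that $\rho^\alpha\ll N$, which is automatic for $\alpha\le1$. Take $z=\eta\rho^{-\alpha}$ with $\eta>0$ fixed. Then $2zG(r)=e^{-zr}+o(1)$ uniformly. Write $W=W_1+W_2$, where $W_1$ holds the shortcuts of length at most $D\rho$ and $D\ge2$ is fixed.

The number of shortcuts in $W_1$ is bounded in probability. Two of them come within distance $\sqrt{N\rho^\alpha}$ of each other with probability $O((\sqrt{N\rho^\alpha}+\rho)/N)\to0$. So $GW_1$, restricted to their endpoints, splits into $2\times2$ blocks up to an error $o(1)$. The shortest shortcut has the largest block value. When $M_1\le D\rho$ we thus have
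\begin{equation}\label{beta1}
\beta(W_1)=\frac{1+e^{-zM_1}}{2\eta}\Big(\frac{\rho}{M_1}\Big)^{\alpha}+o(1).
\end{equation}

To bound $W_2$, cut the ring into arcs $I$ of between $n$ and $2n$ sites, with $n=\lceil\rho^\alpha\rceil$. We use $2f_xf_y\le f_x^2+f_y^2$ and
\[
\max_If^2\le\frac2{|I|}\sum_If^2+2|I|\sum_I(\nabla f)^2,\qquad
\langle f,G^{-1}f\rangle\ge\|\nabla f\|^2+z^2\|f\|^2 .
\]
They give $\beta(W_2)\le C_\eta\max_IZ_I$, where $Z_I=\rho^\alpha\sum_{x\in I}\sum_y(W_2)_{xy}$.

Each $Z_I$ is a sum of independent Bernoulli($p$) variables with coefficients $a_e\le2(\rho/M)^\alpha$, with at most $4n$ terms for each length $M$. Hence
\begin{equation}
\omega_q:=\sum_ep\,a_e^q\le C_q\frac nN\int_{D/2}^{N/\rho}v^{-q\alpha}\,dv .
\end{equation}
In particular $\mathbb EZ_I=\omega_1\to0$ for every $\alpha$. For $\alpha\le1/2$ we also have $\omega_2\le2\omega_1\le CN^{-\alpha}$.

Rosenthal's inequality \cite{Ros} gives $\mathbb E|Z_I-\mathbb EZ_I|^q\le C_q(\omega_q+\omega_2^{q/2})$ for $q\ge2$. Take $q=2$ if $\alpha>1/2$ and $q=4/\alpha$ otherwise. Summing over at most $N/n$ arcs,
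\begin{equation}
\mathbb P(\max_IZ_I>\epsilon)\le C_\epsilon D^{1-q\alpha}+o(1).
\end{equation}
Letting $D\to\infty$ shows that Eq.~(\ref{beta1}) holds for $\beta(W)$ itself. The product $zM_1$ tends to infinity for $\alpha<1$ and to zero for $\alpha>1$, and it equals $\eta M_1/\rho$ for $\alpha=1$. Since $\beta$ decreases with $\eta$, this locates the root of $\beta=1$, at which $\lambda-2\simeq z^2$.

Suppose instead that $\rho^\alpha\gg N$, which forces $\alpha>1$. Take $z^2=\eta/(N\rho^\alpha)$. Then $zN\to0$, and Eq.~(\ref{green}) gives $G(r)\simeq\rho^\alpha/\eta$ uniformly. So $\beta(W)\simeq(2/\eta)\sum_i(\rho/M_i)^\alpha$. The terms of the sum with $M_i>D\rho$ have total mean $O(D^{1-\alpha})$, so the sum converges in law to $\sum_i\Gamma_i^{-\alpha}$.

\medskip
\noindent\textbf{Result 2.} \emph{Let $d=1$, $\rho=1/(Np)$ and $1\ll\rho\ll N$. If $\rho^\alpha\ll N$, then}
\begin{equation}
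\frac b{K_C}-2\simeq g_\alpha^2M_1^{-2\alpha},\qquad \mathbb P(M_1>v\rho)\to e^{-v}\quad(v>0).
\end{equation}
\emph{Here $g_\alpha=1/2$ for $\alpha<1$, $g_\alpha=1$ for $\alpha>1$, and $g_1\approx0.739$ solves $2g=1+e^{-g}$. If $\rho^\alpha\gg N$, then $N\rho^\alpha(b/K_C-2)\Rightarrow2\sum_i\Gamma_i^{-\alpha}$, a positive stable variable of index $1/\alpha$.}
\medskip

The shift is random in both ranges, and in the first it is fixed by the shortest shortcut alone. For $\alpha<1$ it exceeds the mean-field shift $m$ by a factor of order $\rho^{1-2\alpha}N^\alpha$, which diverges as a power of $N$.

\medskip
\emph{Fixed $p$ and rapid decay.} Return to general $d$, with $p\in(0,1)$ fixed and $\nu=\alpha-d>0$. We estimate the rate at which $\lambda\to\Lambda_\infty$ by adapting the rare-region and bracketing arguments used for Lifshitz tails \cite{Lif}.

Let $U_{xy}=w(x-y)-A_{xy}$, for $x\ne y$, be the matrix of missing couplings. With $\Sigma_{\mathbb T}=\sum_{r\in\mathbb T\setminus\{0\}}w(r)=\Lambda_\infty-O(L^{-\nu})$, we have
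\begin{equation}\label{gap}
\langle f,(\Sigma_{\mathbb T}-A)f\rangle=\sum_{\{x,y\}}w(x-y)(f_x-f_y)^2+\langle f,Uf\rangle .
\end{equation}
For a constant $a>0$, set
\begin{equation}\label{theta}
\tau=\min(\nu,2),\qquad\theta=\frac{\nu\tau}{d(\nu+\tau)},\qquad h=\lceil a(\ln N)^{\theta/\tau}\rceil,\qquad s=\tfrac14h^{\tau/\nu}.
\end{equation}
Then $s\le h/4$, $s^{-\nu}=4^\nu h^{-\tau}$ and $(hs)^d\simeq4^{-d}a^{\tau/\theta}\ln N$.

For small $a$, a cube of side $h$ has all its pairs of length at most $s$ joined with probability at least $N^{-1/2}$. So w.h.p. such a cube exists. A normalized tent function on it satisfies $\sum_x(f_{x+r}-f_x)^2\le C\min(1,|r|^2/h^2)$. The first term of Eq.~(\ref{gap}) is then at most $Ch^{-\tau}$, with an extra factor $\ln h$ if $\nu=2$. The second is at most $Cs^{-\nu}$.

For the opposite bound take $a$ large and $f\ge0$, and tile $\mathbb T$ by boxes $Q$ with sides between $h$ and $2h$. All terms in Eq.~(\ref{gap}) are nonnegative, so we keep only the pairs within one box. In $U$ we keep only the lengths in $(s,2s]$, which gives matrices $U_Q$. On $Q$ write $f=\bar f+f^\perp$, where $\bar f$ is constant and $f^\perp$ has mean zero.

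The first term on $Q$ is at least $c_1h^{-\tau}\|f^\perp\|^2$. For $\nu<2$ this holds because every pair in $Q$ has weight at least $c_1h^{-\alpha}$. For $\nu\ge2$ it is the nearest-neighbor Poincar\'e inequality.

Each box has at least $c_1(hs)^d$ pairs with length in $(s,2s]$. By Hoeffding's inequality, w.h.p. a fraction at least $(1-p)/2$ of them is missing in every box. Then $\langle\bar f,U_Q\bar f\rangle\ge c_1s^{-\nu}\|\bar f\|^2$, while $\|U_Q\|\le Cs^{-\nu}$. Hence
\[
\langle f,U_Qf\rangle\ge s^{-\nu}\big(c_1\|\bar f\|^2-C\|f^\perp\|^2\big).
\]
The left side is nonnegative, so we may keep only a small fixed fraction of it. The negative part is then absorbed by the first term, and Eq.~(\ref{gap}) is at least $c_1h^{-\tau}\|f\|^2$.

\medskip
\noindent\textbf{Result 3.} \emph{On the adding-type SWN with $\alpha>d$ and fixed $p\in(0,1)$, w.h.p.}
\begin{equation}
c_1(\ln N)^{-\theta}\le\Lambda_\infty-b/K_C\le C(\ln N)^{-\theta},
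\end{equation}
\emph{with $\theta$ given by Eq.~(\ref{theta}). At $\alpha=d+2$ the upper bound carries an extra factor $\ln\ln N$.}

\medskip
\emph{The rewiring-type SWN.} Fix $p\in(0,1)$ and split $A=B+F$ as before. A row sum of $F$ is a sum of independent contributions from the $dN$ original bonds. Its mean is $O(N^{-1}\sum_{r\in\mathbb T\setminus\{0\}}w(r))\to0$, so $\|F\|\to0$ by Eq.~(\ref{chernoff}).

Intact cubes of any fixed size exist w.h.p., so $X_N=\max_Q\|B_Q\|\ge2d-o(1)$. Equation (\ref{box}) now gives $\lambda\simeq X_N$. A given cube contains two shortcuts with probability $O(\ell^{4d}/N^2)$, so w.h.p. no cube does.

Say that a shortcut has type $(i,r)$ if it replaces some $\{x,x+e_i\}$ by $\{x,x+r\}$. Let $D^0_{i,r}$ be the coupling matrix of $\mathbb Z^d$ with this single change made at $x=0$. Let $D_{i,r}$ be obtained from it by deleting each remaining lattice bond independently with probability $p$.

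Fix $t>2d$. A cube with at most one shortcut can have norm above $t$ only if it holds a shortcut with $w(r)>t-2d$. There are finitely many such types. Their numbers of occurrences converge to independent Poisson variables of mean $p$, and w.h.p. the occurrences are more than $4d\ell$ apart.

Given these occurrences, the other bonds are removed independently with probability $p+O(1/N)$. Their surroundings within distance $d\ell$ can thus be coupled w.h.p. with independent copies of the $D_{i,r}$. The norms of the restrictions of $D_{i,r}$ to growing centered cubes increase to $\|D_{i,r}\|$. Therefore $\lambda\Rightarrow Y$, where $Y\ge2d$ and
\begin{equation}\label{rew}
\mathbb P(Y\le t)=\exp\Big[-p\sum_{i=1}^d\sum_{|r|>1}\mathbb P(\|D_{i,r}\|>t)\Big],\qquad t>2d.
\end{equation}

If all $\|D^0_{i,r}\|\le2d$, then $Y=2d$, because deleting bonds cannot raise the norm. Suppose instead that some $\|D^0_{i,r}\|>2d$. Any finite neighborhood of the origin escapes deletion with positive probability. So Eq.~(\ref{rew}) lies strictly between $0$ and $1$ for $t$ slightly above $2d$, and $Y$ is not constant.

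For $d\ge3$, the effective resistance from a site to infinity is at most its value in $\mathbb Z^3$, which is $0.252\ldots<1/2$. Thus $f_x^2\le\frac12\langle f,(2d-A_0)f\rangle$ for every $x$. It follows that $2w(r)f_0f_r\le\langle f,(2d-A_0)f\rangle$, and so $Y=2d$.

For $d=1$, put $M=|r|$ and $w=M^{-\alpha}$. Then
\begin{equation}
\langle f,(2-D^0_{1,r})f\rangle=\sum_{j\ne0}(f_{j+1}-f_j)^2+f_0^2+f_1^2-2wf_0f_r .
\end{equation}
We minimize at fixed $f_0$ and $f_r$. The infinite tails cost arbitrarily little, and the best profile on the finite segment is linear. The infimum is
\[
f_0^2+\frac{f_r^2}M-2wf_0f_r\quad(r>0),\qquad
f_0^2+\frac{(f_0-f_r)^2}M-2wf_0f_r\quad(r<0).
\]
The first form takes negative values exactly when $Mw^2>1$, and the second exactly when $Mw^2+2w>1$. So $Y$ is random exactly when
\begin{equation}
M^{1-2\alpha}+2M^{-\alpha}>1\quad\text{for some }M\ge2 .
\end{equation}
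This always holds for $\alpha\le1/2$. For $\alpha>1/2$ the left side decreases with $M$, and at $M=2$ the condition reads $2^{-\alpha}>(\sqrt3-1)/2$.

\medskip
\noindent\textbf{Result 4.} \emph{On the rewiring-type SWN with fixed $p\in(0,1)$, for every $d\ge1$ and $\alpha>0$, $K_C\Rightarrow b/Y$ with $Y$ given by Eq.~(\ref{rew}). For $d\ge3$, $K_C\to b/(2d)$. For $d=1$, $K_C\to b/2$ if and only if}
\begin{equation}
\alpha\ge\alpha_*=\log_2(1+\sqrt3)\approx1.45 .
\end{equation}
\emph{For $d=1$ and $\alpha<\alpha_*$ the limit is not constant and never exceeds $b/2$.}
\medskip

Reference \cite{Wang} reports a crossing near $\alpha=1.75$, beyond which rewiring lowers the critical temperature. That crossing is the root of $\sum_{M\ge2}M^{-\alpha}=1$. It arises because Eq.~(16) there gives each possible target the probability $p$, rather than a probability of order $p/N$. By Result 4, rewiring with $p<1$ never lowers the limiting critical temperature, since arbitrarily large intact regions survive.

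\section{SUMMARY AND DISCUSSION}

We have determined the large-$N$ critical temperature of the Gaussian model with power-law couplings on both types of SWN. On the adding type, an extended mode supported by the many long shortcuts competes with a mode bound to the best cluster of short ones. The larger value wins, so Eq.~(\ref{main}) shows exactly where the averaged formula is valid. On the rewiring type, the only effect that survives is a state bound to a single short rewired bond. On the ring such states exist precisely for $\alpha<\log_2(1+\sqrt3)$.

Throughout, $K_C$ is the point at which the partition function ceases to exist, as in Ref.~\cite{Wang}. When the cluster term wins by a fixed factor in case (i), Eq.~(\ref{split}) shows that the unstable mode is concentrated on $o(N)$ sites. The instability is then local, and it should not be read as a prediction of bulk order for bounded spins such as those of the Ising model.

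Three refinements are not settled here: the constant in Result 3, the shift in Result 2 when $\rho^\alpha$ is comparable to $N$, and an explicit evaluation of the rewiring threshold in two dimensions.

\end{document}
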